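# Existence and computation of maximum likelihood estimates in the skew-$t$ factor analysis model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The skew-$t$ factor analysis model is fitted by maximum likelihood with an ECM algorithm. This paper determines when its likelihood is bounded. For every data set, with any numbers $n$ of observations, $p$ of variables and $q$ of factors, there is an explicit critical value $\nu^*$ of the degrees of freedom. The likelihood is unbounded below $\nu^*$, bounded at $\nu^*$, and attains its maximum in the closed model above $\nu^*$. For data in general position, $\nu^*=\max\{p/(n-1),\,((q+1)p-qn)/(n-q-1)\}$. Above the threshold, the ECM iterates stay in a compact set and converge to a stationary point unless they approach the boundary. We also prove stationarity results on the boundary, show that the model generically identifies one more factor than the Ledermann bound suggests in the usual sports-data example, and establish consistency and asymptotic normality of the global estimate.

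## 1 Introduction

Factor analysis (FA) describes the dependence among $p$ variables through $q<p$ latent factors. The $t$FA model (McLachlan et al., 2007; Zhang et al., 2014) allows heavy tails. Lin et al. (2013) added asymmetry by giving the factors and errors a joint restricted multivariate skew $t$ (rMST) distribution. For this skew-$t$ factor analysis (STFA) model they derived an ECM algorithm for maximum likelihood (ML) estimation and proposed information-based standard errors. The model has since been extended to incomplete data (Wang et al., 2017) and to several skewing variables (Lee et al., 2018). Zhou et al. (2019) and Cederberg (2025) give further algorithms for heavy-tailed factor models.

This methodology presupposes that the likelihood has a maximum and that the information is nonsingular. The general convergence theory of Wu (1983) and Meng and Rubin (1993) also assumes compact level sets. We know of no result that determines when the maximum exists, even for the $t$FA model.

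The closest results concern two neighbouring models. For the $t$ distribution with unstructured scale and degrees of freedom (df) $\nu>1$, the estimate exists when each proper affine subspace of dimension $k$ holds a fraction less than $(\nu+k)/(\nu+p)$ of the data (Kent and Tyler, 1991; Kent et al., 1994; Dudley et al., 2009). This forces $n>p$. Fernández and Steel (1999) showed that $t$ likelihoods can be unbounded for small $\nu$; see Azzalini and Capitanio (2003) for the skew case. For Gaussian FA, by contrast, Robertson and Symons (2007) showed that the estimate can exist with far fewer observations than variables.

This paper gives the exact threshold for the STFA and $t$FA models, for all data and all df. It shows that heavy tails remove the advantage of the Gaussian model. For fixed $q$ and finite $\nu>1$, the required sample size grows linearly in $p$, whereas $q+2$ observations suffice in the Gaussian case. We then use the threshold to analyse the algorithm and the standard errors of Lin et al. (2013).

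Section 2 treats the rMST distribution. Section 3 gives the results on identifiability, existence and the ECM algorithm. Section 4 concerns standard errors, Section 5 evaluates the threshold in examples, and Section 6 concludes. Proofs are in the Appendices.

## 2 Preliminaries

Let $t_p(\cdot;\xi,\Omega,\nu)$ be the $p$-variate $t$ density and $T(\cdot;\nu)$ the Student distribution function. For $\nu=\infty$ these are their normal limits. We write $|\cdot|$ for a Euclidean norm or a determinant. A *flat* is an affine subspace. The letters $c$ and $C$ denote positive constants that may change from line to line.

The rMST density with parameter $\psi=(\xi,\Omega,\alpha,\nu)$, where $\Omega$ is positive definite, is

$$
f(y;\psi)=2\,t_p(y;\xi,\Omega,\nu)\,T\Big(\frac h\sigma\Big(\frac{\nu+p}{\nu+M}\Big)^{1/2};\nu+p\Big). \tag{1}
$$

Here $M=(y-\xi)^{\rm T}\Omega^{-1}(y-\xi)$, $h=\alpha^{\rm T}\Omega^{-1}(y-\xi)$ and $\sigma^2=1-\alpha^{\rm T}\Omega^{-1}\alpha$. We also admit $\sigma=0$, with the last factor replaced by the indicator of $h\ge0$, and call this a *half-$t$* density. Then $f$ is upper semicontinuous in $\psi$, and it is continuous unless $\sigma=h=0$.

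**Proposition 1.** *Suppose $\sigma>0$ and $\nu<\infty$.*

*(a) No other value of $\psi$ gives the same distribution.*

*(b) The function $\log f$ is analytic in $\psi$. Locally uniformly in $\psi$, it and each of its derivatives are $O\{1+\log(1+|y|)\}$.*

*(c) The Fisher information for $\psi$ is positive definite.*

**Proof:** See Appendix A.

For $\alpha=0$, the nonsingularity was studied by Arellano-Valle (2010) and Ley and Paindaveine (2010). We need it for every $\alpha$.

## 3 The skew-$t$ factor analysis model

### 3.1 Model formulation and identifiability

Let $1\le q<p$. For $\nu>1$, the STFA model is

$$
\begin{aligned}
Y\mid U,V,W&\sim N_p(\mu+BU,\;W^{-1}D),\\
U\mid V,W&\sim N_q\big((V-a_\nu)\lambda,\;W^{-1}I_q\big),\\
V\mid W&\sim |N(0,W^{-1})|,\qquad W\sim\text{gamma}(\nu/2,\nu/2),
\end{aligned}\tag{2}
$$

where $D=\mathrm{Diag}(d_1,\dots,d_p)$ is positive and $a_\nu=(\nu/\pi)^{1/2}\Gamma\{(\nu-1)/2\}/\Gamma(\nu/2)$. Our $B$ and $U$ are the rescaled quantities $\tilde B$ and $\tilde U$ of Lin et al. (2013). Put

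$$
L=B(I_q+\lambda\lambda^{\rm T})^{1/2},\qquad \delta=\lambda/(1+|\lambda|^2)^{1/2}.
$$

Then $Y$ has density (1) with

$$
\Omega=LL^{\rm T}+D,\qquad \alpha=L\delta,\qquad \xi=\mu-a_\nu\alpha .
$$

The coordinates $\theta=(\xi,L,D,\delta,\nu)$ make sense for all $\nu\in(0,\infty]$. Fix a range $J=[\nu_0,\nu_1]$ for the df, with $0<\nu_0\le\nu_1\le\infty$. A known df is the case $\nu_0=\nu_1$.

Let $\Theta_J$ be the set of *proper* points, those with all $d_i>0$, $|\delta|<1$ and $\nu\in J$. The *closed model* $\bar\Theta_J$ allows $d_i\ge0$ and $|\delta|\le1$, subject to $\Omega$ being positive definite. It thus includes Heywood cases ($d_i=0$) and infinite skewness ($|\delta|=1$). The log-likelihood is $\ell(\theta)=\sum_j\log f(y_j;\psi(\theta))$.

The hidden truncation construction of Azzalini and Dalla Valle (1996) suggests the identity

$$
\tilde\Omega=\begin{bmatrix}1&\alpha^{\rm T}\\ \alpha&\Omega\end{bmatrix}=\tilde L\tilde L^{\rm T}+\tilde D,\qquad
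\tilde L=\begin{bmatrix}\delta^{\rm T}\\ L\end{bmatrix},\quad
\tilde D=\mathrm{Diag}(1-|\delta|^2,d_1,\dots,d_p). \tag{3}
$$

This is an ordinary factor structure on $p+1$ variables. A *rotation* replaces $\tilde L$ by $\tilde LO$ with $O$ orthogonal. Let $\Pi$ be the orthogonal projection onto the complement of the column space of $\tilde L$. Call a proper $\theta$ with $\nu<\infty$ *regular* if both of the following hold.

- (R1) Every point of the closed model with the same distribution is a rotation of $\theta$.
- (R2) $\tilde L$ has rank $q$, and $\Pi\Delta\Pi\ne0$ for every nonzero diagonal matrix $\Delta$.

**Proposition 2.** *Let $\nu<\infty$. For almost every proper $(L,D,\delta)$:*

*(a) if $(p-q)(p-q+1)>2q$, then $\theta$ is regular;*

*(b) if $(p-q)(p-q+1)=2q$, then $\theta$ is locally identified up to rotation;*

*(c) if $(p-q)(p-q+1)<2q$, then $\theta$ is not locally identified up to rotation.*

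**Proof:** See Appendix B.

The Ledermann bound for Gaussian FA is $(p-q)(p-q-1)\ge2q$, so skewness acts as one additional variable. That non-normality can help to identify a factor model was noted by Mooijaart (1985).

### 3.2 Existence of the ML estimate

Call a linear subspace of $\mathbb R^p$ *admissible* if it is spanned by some coordinate vectors and at most $q$ further vectors. An admissible flat is a translate of such a subspace. For $0\le k<p$, let $N_k$ be the largest number of observations, counted with multiplicity, on an admissible flat of dimension $k$. Define

$$
\nu^*=\max_{0\le k<p}\frac{n(p-k)}{n-N_k}-p, \tag{4}
$$

with $\nu^*=\infty$ if some $N_k=n$.

**Theorem 1.** *Let $y_1,\dots,y_n$ be any points of $\mathbb R^p$.*

*(a) If $\nu_0>\nu^*$, every level set $\{\theta\in\bar\Theta_J:\ell(\theta)\ge A\}$ is compact. The likelihood attains its maximum on $\bar\Theta_J$, and this maximum equals its supremum over $\Theta_J$.*

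*(b) If $\nu_0=\nu^*<\infty$, then $\ell$ is bounded above, but some level set is not compact.*

*(c) If $\nu_0<\nu^*$, or if $\nu^*=\infty$, then $\ell$ is unbounded above on $\Theta_J$, even with $\delta=0$ and $\nu=\nu_0$.*

*The same statements hold for the $t$FA model, in which $\delta=0$.*

**Proof:** See Appendix C.

Say that the data are in *general position* if, for each $r\le q+1$ and each choice of $r$ coordinates, no $r+1$ of the projected observations lie on a hyperplane of $\mathbb R^r$. A sample from any density has this property almost surely.

**Corollary 1.** *If $n\le q+1$, then $\nu^*=\infty$. If $n\ge q+2$ and the data are in general position, then*

$$
\nu^*=\begin{cases}\dfrac{p}{n-1},& n\ge p+1,\\[3mm] \dfrac{(q+1)p-qn}{n-q-1},& n\le p+1.\end{cases} \tag{5}
$$

*No data set of the same size has a smaller $\nu^*$. For data in general position and $1<\nu_0<\infty$, the condition $\nu_0>\nu^*$ is equivalent to*

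$$
n>\frac{(q+1)(p+\nu_0)}{q+\nu_0}. \tag{6}
$$

**Proof:** See Appendix C.

**Remark 1.** The strict inequality in Theorem 1(a) is needed for attainment. For three non-collinear points with $p=2$ and $q=1$ we have $\nu^*=1$. Appendix C shows that the supremum over $\bar\Theta_{\{1\}}$ is then not attained.

**Remark 2.** In the single-component canonical fundamental skew-$t$ factor model of Lee et al. (2018), with $r$ skewing variables, the density is at most $2^rt_p(y;\xi,\Omega,\nu)$ for some $\Omega=LL^{\rm T}+D$. That model also contains the $t$FA model. By Theorem 1, for finite $\nu_0$ its likelihood is bounded above exactly when $\nu_0\ge\nu^*$.

### 3.3 Convergence of the ECM algorithm

Let $J\subset(1,\infty)$. Given the current value $\theta$, write $\langle X\rangle=\sum_jE(W_jX_j\mid y_j;\theta)$. Up to a constant, the $Q$-function of (2) is

$$
Q(\theta';\theta)=-\frac n2\log|D'|-\frac12\big\langle|D'^{-1/2}(Y-\mu'-B'U)|^2\big\rangle-\frac12\big\langle|U-(V-a_{\nu'})\lambda'|^2\big\rangle+g(\nu'),
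$$

where

$$
g(x)=n\Big\{\frac x2\log\frac x2-\log\Gamma\Big(\frac x2\Big)\Big\}+\frac x2\sum_jE(\log W_j-W_j\mid y_j;\theta).
$$

The five CM-steps of Lin et al. (2013) maximize $Q$ in turn over $\mu'$, $B'$, $D'$, $\lambda'$ and $\nu'\in J$.

Use the coordinates $(\mu,L,D,\delta,\nu)$. Call a point of $\bar\Theta_J$ with $\sigma>0$ *stationary* if, for all $i$ and all $x\in J$,

$$
\partial_\mu\ell=0,\quad \partial_L\ell=0,\quad d_i\,\partial_{d_i}\ell=0,\quad (I_q-\delta\delta^{\rm T})\,\partial_\delta\ell=0,\quad (x-\nu)\,\partial_\nu\ell\le0 . \tag{7}
$$

At a proper point these are the usual first-order conditions. At a boundary point they are the first-order conditions on the face containing it.

**Theorem 2.** *Suppose $\max(1,\nu^*)<\nu_0\le\nu_1<\infty$. From any proper starting value, the ECM iterates $\theta^{(k)}$ are well defined and stay in a compact subset of $\bar\Theta_J$.*

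*(a) If one accumulation point is proper, the whole sequence converges to it, and it is stationary.*

*(b) If no accumulation point is half-$t$, then some accumulation point $\bar\theta$ is stationary and $\ell(\theta^{(k)})\uparrow\ell(\bar\theta)$.*

**Proof:** See Appendix D.

Part (b) covers Heywood cases and $|\lambda^{(k)}|\to\infty$. In these cases the step sizes of the algorithm tend to zero, but the proof shows that they do so no faster than $1/k$. Theorem 3(d) shows that the hypothesis of (b) holds in large samples.

## 4 Validity of standard errors

Let $y_1,y_2,\dots$ be a random sample from $\theta^\circ\in\bar\Theta_J$, with $\sigma^\circ>0$ and $\nu^\circ<\infty$. By Corollary 1, an ML estimate $\hat\theta$ over $\bar\Theta_J$ exists almost surely for all large $n$. Put $\hat\psi=\psi(\hat\theta)$.

If $\theta^\circ$ is regular, then $B^\circ$ has rank $q$ (Appendix B). We then fix the rotation by choosing a nonsingular $q\times q$ block of $B^\circ$ and requiring that block of $B$ to be lower triangular with positive diagonal. Let $\vartheta$ list the free entries of $(\xi,B,D,\lambda,\nu)$. When $\nu^\circ>1$, $\mu$ may replace $\xi$.

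**Theorem 3.**

*(a) $\hat\psi\to\psi^\circ$ almost surely, and $\hat\psi-\psi^\circ=O_P(n^{-1/2})$.*

*(b) Suppose $\theta^\circ$ is regular and $\nu_0<\nu^\circ<\nu_1$. Almost surely for all large $n$, $\hat\theta$ is proper and unique up to rotation. The information $\mathcal I$ for $\vartheta$ is positive definite, and*

$$
n^{1/2}(\hat\vartheta-\vartheta^\circ)\to N(0,\mathcal I^{-1})\ \text{ in distribution},\qquad -n^{-1}\partial_\vartheta^2\ell(\hat\vartheta)\to\mathcal I\ \text{ almost surely}.
$$

*(c) Under the conditions of (b), with $J\subset(1,\infty)$, there is $\epsilon>0$ with the following property. Almost surely for all large $n$, every ECM sequence that reaches $\ell(\theta^{(k)})\ge\ell(\hat\theta)-\epsilon n$ converges to a global maximizer.*

*(d) For each $A$, almost surely for all large $n$, no half-$t$ point has $\ell\ge-An$. Hence the hypothesis of Theorem 2(b) eventually holds for any fixed starting value.*

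**Proof:** See Appendix E.

Part (a) does not require the factor parameters to be identified. It includes zero skewness, Heywood cases and an overstated $q$.

## 5 A numerical illustration

Table 1 evaluates (5) and (6) for data in general position.

Table 1: Critical df and smallest sample sizes.

| $n$ | $p$ | $q$ | $\nu^*$ | least $n$ with $\nu^*<3$ | least $n$ for Gaussian FA |
|---|---|---|---|---|---|
| 102 | 11 | 4 | 0.11 | 11 | 6 |
| 50 | 200 | 4 | 17.8 | 146 | 6 |
| 62 | 2000 | 6 | 247.8 | 1558 | 8 |

The first row has the dimensions of the athletes data analysed by Lin et al. (2013). For $p=11$, Proposition 2 gives generic identifiability up to $q=7$, whereas the Ledermann bound stops at $q=6$. The last row has dimensions typical of gene expression data. Lin et al. (2013) cap the df at 200, so for every data set of this size the likelihood is unbounded at every permitted df.

Ties can matter at any sample size. If a fraction $\pi$ of the observations coincide, the term $k=0$ of (4) gives $\nu^*\ge p\pi/(1-\pi)$. For a questionnaire with 20 items on which one fifth of the respondents give identical answers, $\nu^*\ge5$.

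## 6 Conclusion

Boundedness of the STFA likelihood is decided by the single number (4). Restricting the df to a closed range above it guarantees an ML estimate in the closed model and keeps the ECM iterates in a compact set.

Some questions remain. We have not characterized attainment of the supremum at $\nu_0=\nu^*$. For ECM sequences that approach the boundary, we have not proved convergence of the whole sequence or the sign conditions for inward derivatives, and Theorem 2(b) does not treat half-$t$ limits.

## Appendix A: Proof of Proposition 1

Put $m=\nu+p$, $K=(\nu\Omega)^{-1}$ and $\gamma=\Omega^{-1}\alpha/(\sigma\nu^{1/2})$. Then $(\xi,K,\gamma,m)$ are analytic coordinates for $\psi$. Let $b=2t_p(\xi;\xi,\Omega,\nu)$. For nonzero $v=(\tau,y)\in\mathbb R^{p+1}$, define

$$
R(v)=\tau^2+(y-\tau\xi)^{\rm T}K(y-\tau\xi),\qquad
H(v)=b\,R(v)^{-m/2}\,T\Big(\frac{m^{1/2}\gamma^{\rm T}(y-\tau\xi)}{R(v)^{1/2}};m\Big).
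$$

The function $H$ is positive, jointly analytic in $(v,\psi)$, and positively homogeneous of degree $-m$ in $v$. Also $H(1,y)=f(y)$. Hence

$$
\log f(y)=-m\log|v|+\log H(v/|v|),\qquad v=(1,y). \tag{8}
$$

Compactness of the unit sphere gives (b). The symmetry of $T$ gives

$$
H(v)+H(-v)=b\,R(v)^{-m/2}. \tag{9}
$$

(a) By (8), $f$ is positive and of exact order $|y|^{-m}$ at infinity. This excludes half-$t$ and skew normal competitors, and it determines $m$. Then $f$ determines $H$ on $\tau>0$ by homogeneity, and everywhere by analyticity. At $v=(1,y)$, the right side of (9) is $2t_p(y;\xi,\Omega,\nu)$, which determines $\xi$ and $\Omega$. Strict monotonicity of $T$ then determines $\gamma$.

(c) Suppose a directional derivative of $\log f$, denoted by a dot, vanishes almost everywhere, and hence everywhere. Letting $|y|\to\infty$ in (8) gives $\dot m=0$. Thus $\dot H$ vanishes on $\tau>0$, and therefore identically. By (9), $\dot b/b=m\dot R/(2R)$, where

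$$
\dot R=(y-\tau\xi)^{\rm T}\dot K(y-\tau\xi)-2\tau\,\dot\xi^{\rm T}K(y-\tau\xi).
$$

Taking $v=(1,\xi)$ gives $\dot b=0$. So $\dot R\equiv0$, which gives $\dot K=0$ and $\dot\xi=0$. Finally, $T'>0$ and $\dot H\equiv0$ give $\dot\gamma=0$. ∎

## Appendix B: Proof of Proposition 2

By Proposition 1(a), two parameter points give the same distribution exactly when they have the same $\xi$, $\nu$ and $\tilde\Omega$.

First suppose (R2) holds and a tangent vector leaves $\tilde\Omega$ unchanged to first order. Multiplying the differentiated form of (3) by $\Pi$ on both sides shows that it leaves $\tilde D$ unchanged. Since $\tilde L$ has full column rank, the derivative of $\tilde L$ is then $\tilde LA$ for a skew-symmetric $A$. Thus $\theta\mapsto\psi$ is an immersion modulo rotations.

Moreover, (R2) forces $L$, and so $B$, to have rank $q$. Otherwise the first coordinate vector $e_0$ would lie in the column space of $\tilde L$, and $\Pi e_0e_0^{\rm T}\Pi=0$.

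Let $n_0,\dots,n_p\in\mathbb R^{p-q+1}$ be the rows of a basis matrix for the range of $\Pi$. The second condition in (R2) says that the matrices $n_in_i^{\rm T}$ are linearly independent. Matrices of this form span the symmetric matrices. So (R2) holds for almost every $\tilde L$ when $p+1\le(p-q+1)(p-q+2)/2$, that is, when $(p-q)(p-q+1)\ge2q$. This proves (b).

For (a) we use the theorem of Bekker and ten Berge (1997). It states that if $(r-q)^2>r+q$, then for almost every $r\times q$ matrix $A$ and positive diagonal $\Psi$, the decomposition $AA^{\rm T}+\Psi$ of the $q$-factor model determines $\Psi$. With $r=p+1$, its hypothesis is that of (a).

Suppose $\tilde L\tilde L^{\rm T}+\Delta$ is positive semidefinite of rank at most $q$ for some diagonal $\Delta\ne0$. Then $\tilde L\tilde L^{\rm T}+\Psi$ has a second decomposition for all $\Psi$ with sufficiently large entries. By Fubini's theorem, such $\tilde L$ form a null set. For every other $\tilde L$, (3) determines $\tilde D$, and hence $\tilde L$ up to rotation. This is (R1).

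Under (c), the dimension $pq+p+q-q(q-1)/2$ of $(L,D,\delta)$ modulo rotations exceeds the dimension $p(p+1)/2+p$ of $(\Omega,\alpha)$. The analytic map between them has locally constant rank almost everywhere, so its fibres there have positive dimension. ∎

## Appendix C: Proofs for Section 3.2

Eigenspaces of $LL^{\rm T}+D$ need not be admissible. We replace them by the subspaces produced by column pivoting (Businger and Golub, 1965).

**Lemma 1.** *There is $c=c(p,q)>0$ with the following property. For every positive definite $\Omega=LL^{\rm T}+D$ there are orthonormal $u_1,\dots,u_p$ and numbers $r_1\ge\dots\ge r_p>0$ such that each $\mathcal S_k=\mathrm{span}(u_1,\dots,u_k)$ is admissible and*

$$
c\sum_kr_k^2u_ku_k^{\rm T}\preceq\Omega\preceq c^{-1}\sum_kr_k^2u_ku_k^{\rm T}.
$$

**Proof:** Write $\Omega=AA^{\rm T}$ with $A=[L,D^{1/2}]$, and let $\mathcal S_0=\{0\}$. At step $k$, choose a column of $A$ farthest from $\mathcal S_{k-1}$. Let $r_k$ be its distance and $u_k$ its normalized residual. The $r_k$ are positive and nonincreasing. Each $\mathcal S_k$ is spanned by columns of $A$, so it is admissible.

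Every column $a$ satisfies $|u_k^{\rm T}a|\le r_k$. Hence $A=[u_1,\dots,u_p]\,\mathrm{Diag}(r_1,\dots,r_p)\,G$, where all entries of $G$ lie in $[-1,1]$. The chosen columns give a unit upper triangular submatrix of $G$. This has determinant 1 and norm at most $p$, so its smallest singular value is at least $p^{1-p}$. Therefore $p^{2-2p}I_p\preceq GG^{\rm T}\preceq p(p+q)I_p$. ∎

The next lemma follows the subspace-counting idea of Kent and Tyler (1991).

**Lemma 2.** *Let $0<\nu_0<\infty$, $\eta>0$, and let $P$ be a probability measure. Suppose $P\{\mathrm{dist}(Y,F)\ge\eta\}\ge c_k$ for every admissible flat $F$ of dimension $k<p$, and that*

$$
\beta=\min_{0\le k<p}\{(\nu_0+p)c_k-(p-k)\}\ge0 .
$$

*Let $\omega_{\max}$ and $\omega_{\min}$ be the extreme eigenvalues of $\Omega$. Then, on $\bar\Theta_{[\nu_0,\infty]}$,*

$$
2\int\log f\,dP\le C-\log^+\omega_{\max}-\beta\log^+(1/\omega_{\min}), \tag{10}
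$$

*where $C$ depends only on $p,q,\nu_0,\eta$. If $\beta>0$ and $P(|Y|\le b)\ge1/2$, then $\{\theta:\int\log f\,dP\ge A\}$ lies in a compact set that depends only on $p,q,\nu_0,\eta,\beta,b,A$.*

**Proof:** The function $(1+M/x)^x$ increases in $x$. So, for $\nu\ge\nu_0$,

$$
(1+M/\nu)^{\nu+p}\ge\{1+M/(\nu_0+p)\}^{\nu_0+p}\ge c\,(1+M)^{\nu_0+p}.
$$

The normalizing constant of $t_p$ is bounded on $[\nu_0,\infty]$, and $f\le2t_p$. Hence

$$
2\log f\le C-\log|\Omega|-(\nu_0+p)\log(1+M). \tag{11}
$$

Apply Lemma 1 and put $z_k=-\log r_k^2$. Let $z_k^+$ and $z_k^-$ be the positive and negative parts, with $z_0^+=0$. For $0\le k<p$,

$$
M\ge c\sum_{i>k}\frac{\{u_i^{\rm T}(y-\xi)\}^2}{r_i^2}\ge c\,e^{z_{k+1}}\,\mathrm{dist}(y,\xi+\mathcal S_k)^2 .
$$

Thus the nonnegative variable $X=\log(1+M)+\log^+\{1/(c\eta^2)\}$ satisfies $P(X\ge z_{k+1}^+)\ge c_k$. Integrating its tail gives

$$
\int X\,dP\ge\sum_{k=0}^{p-1}c_k(z_{k+1}^+-z_k^+).
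$$

On the other hand,

$$
-\log|\Omega|\le C+\sum_{k=1}^pz_k\le C-z_1^-+\sum_{k=0}^{p-1}(p-k)(z_{k+1}^+-z_k^+).
$$

Substitution in (11) yields $2\int\log f\,dP\le C-z_1^--\beta z_p^+$. By Lemma 1, this is (10).

If $\beta>0$, then (10) confines the eigenvalues of $\Omega$ on a level set to a compact subset of $(0,\infty)$. This bounds $L$ and $D$. Finally, (11) and $P(|Y|\le b)\ge1/2$ bound $\xi$. ∎

**Proof of Theorem 1.** A $k$-dimensional subspace is admissible exactly when it contains at least $k-q$ coordinate vectors. These subspaces therefore form a compact set.

It follows that, for some $\eta>0$, no admissible $k$-flat has more than $N_k$ observations at distance less than $\eta$. Otherwise, letting $\eta\to0$ and passing to a subsequence would give an admissible $k$-flat through $N_k+1$ observations.

Apply Lemma 2 to the empirical measure, with $c_k=1-N_k/n$. For finite $\nu_0$, we have $\beta\ge0$ when $\nu_0\ge\nu^*$, and $\beta>0$ when $\nu_0>\nu^*$. If $\nu_0=\infty>\nu^*$, apply the lemma with a finite lower limit above $\nu^*$. This gives the boundedness in (b). Together with upper semicontinuity, it gives the compactness and attainment in (a).

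The set $\Theta_J$ is dense in $\bar\Theta_J$. So, if $\sigma>0$ at the maximizer, continuity shows that the maximum equals the supremum over $\Theta_J$. If $\sigma=0$ there, then $h\ge0$ at all observations. Replacing $\xi$ by $\xi-\epsilon\alpha$ makes every $h$ positive and changes $\ell$ by $o(1)$ as $\epsilon\downarrow0$. Since $\ell$ is continuous at the new point, the same conclusion holds.

For the converse statements, let $k$ attain the maximum in (4), and let $\xi+\mathcal S$ be an admissible $k$-flat through $N_k$ observations. The orthogonal projection $P_{\mathcal S}$ is the sum of a diagonal projection and a projection of rank at most $q$. So $\Omega_\epsilon=P_{\mathcal S}+\epsilon I_p$ and $\delta=0$ define a proper point.

As $\epsilon\downarrow0$, $M$ stays bounded for observations on the flat and is of exact order $1/\epsilon$ for the others. For finite $\nu_0$, at $\nu=\nu_0$,

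$$
2\ell=\{n(p-k)-(\nu_0+p)(n-N_k)\}\log(1/\epsilon)+O(1).
$$

This tends to infinity if $\nu_0<\nu^*$. If $\nu_0=\nu^*$, it stays bounded while $\Omega_\epsilon$ becomes singular. If $N_k=n$, then $2\ell=n(p-k)\log(1/\epsilon)+O(1)$ also for $\nu_0=\infty$. All the arguments remain valid with $\delta$ fixed at zero. ∎

**Proof of Corollary 1.** Any $\min(k,q)+1$ points lie on a flat of dimension $\min(k,q)$. Adding coordinate directions enlarges it to an admissible $k$-flat. So $N_k\ge\min\{n,\min(k,q)+1\}$ for all data, and $\nu^*=\infty$ if $n\le q+1$.

Conversely, take an admissible $k$-flat and delete the coordinates whose vectors are used to span it. What remains is a proper flat of some dimension $e\le\min(k,q)$. Its projection on $e+1$ of the remaining coordinates lies in a hyperplane. In general position it therefore holds at most $e+1$ observations, so $N_k=\min(k,q)+1$.

The maximum in (4) then occurs at some $k\le q$. There

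$$
\frac{p-k}{n-k-1}=1+\frac{p+1-n}{n-k-1},
$$

which is largest at $k=0$ if $n\ge p+1$ and at $k=q$ if $n\le p+1$. This gives (5). Rearranging, and noting that $\nu^*\le1$ for $n\ge p+1$, gives (6). ∎

**Proof of Remark 1.** Here $N_0=1$ and $N_1=2$, so $\nu^*=1$. The Cauchy likelihood is proportional to $\{|\Omega|\prod_j(1+M_j)\}^{-3/2}$. Let $X$ have columns $(1,y_j^{\rm T})^{\rm T}$, and put

$$
A=\begin{bmatrix}1&\xi^{\rm T}\\ \xi&\Omega+\xi\xi^{\rm T}\end{bmatrix}.
$$

The matrix $X^{\rm T}A^{-1}X$ has diagonal entries $1+M_j$ and determinant $|X|^2/|\Omega|$. Hadamard's inequality gives $|\Omega|\prod_j(1+M_j)\ge|X|^2$. Equality forces this matrix to be diagonal, and then $\xi=\sum_jy_j/(1+M_j)$ is interior to the triangle of observations.

The STFA likelihood is at most 8 times the Cauchy likelihood. Equality requires $\sigma=0$ and all $h_j\ge0$, which is impossible for an interior $\xi$. So the two bounds are never attained together.

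They can, however, be approached together. Let $y_1$ have the smallest first coordinate, and take

$$
\xi=y_1,\qquad\Omega=\epsilon\sum_{j=2}^3(y_j-y_1)(y_j-y_1)^{\rm T},\qquad L=\Omega e_1/\Omega_{11}^{1/2},\qquad\delta=1 .
$$

Then $D=\Omega-LL^{\rm T}$ is diagonal and nonnegative, $\sigma=0$, all $h_j\ge0$, and $|\Omega|\prod_j(1+M_j)=|X|^2(1+\epsilon)^2$. Let $\epsilon\downarrow0$. ∎

## Appendix D: Proof of Theorem 2

We use two standard properties of the $Q$-function. Its gradient at $\theta'=\theta$ equals the gradient of $\ell$. Also, the increase of $\ell$ in one iteration is at least the sum of the increases, or *gains*, of $Q$ in the five CM-steps.

At a proper point, $Q$ has a unique proper maximizer in each of steps 1–4. The only possible obstruction is a zero update of $d_i$. Since $U$ has a conditional density, this would require the $i$th coordinate of the data to be constant, giving $\nu^*=\infty$. So the iterates are well defined. They lie in a compact set by Theorem 1(a), and their gains are summable.

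Let $\mathcal K$ be a compact subset of $\bar\Theta_J$ on which $\sigma>0$. The constants in D.1–D.3 are uniform over proper points of $\mathcal K$. We write $a=a_\nu$ and mark updated values by a superscript $+$.

### D.1 Conditional moments

Put $Z=(I_q+\lambda\lambda^{\rm T})^{-1/2}U$, so that $BU=LZ$. Given $W$, the vector $(V,\,Z+a\delta,\,Y-\xi)$ has the centred normal law with covariance

$$
W^{-1}\begin{bmatrix}1&\delta^{\rm T}&\alpha^{\rm T}\\ \delta&I_q&L^{\rm T}\\ \alpha&L&\Omega\end{bmatrix},
$$

conditioned on $V>0$. This description extends to all of $\mathcal K$, where $\tilde\Omega$ is nonsingular.

The density of $(V,Y,W)$ is continuous in $\theta$. So are the coefficients of the conditional normal law of $Z$ given these variables. By dominated convergence, the following are continuous on $\mathcal K$:

$$
S=\Big\langle\binom1Z\binom1Z^{\rm T}\Big\rangle,\qquad\langle V\rangle,\qquad b=\langle(V-a)^2\rangle,\qquad E(\log W_j\mid y_j).
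$$

Since $V$ has a conditional density, $b>0$.

We claim that $S$ is positive definite on $\mathcal K$. If not, some $x\ne0$ makes $x^{\rm T}(Z+a\delta)$ almost surely equal to one constant given each $y_j$. Conditioning on $V>0$ does not change the affine hull of the conditional normal law given $(Y,W)$. Hence, with $w=\Omega^{-1}Lx$,

$$
0=x^{\rm T}(I_q-L^{\rm T}\Omega^{-1}L)x=|x-L^{\rm T}w|^2+w^{\rm T}Dw,
$$

and the constant equals the conditional mean $w^{\rm T}(y_j-\xi)$ for every $j$. So $w\ne0$ and $Dw=0$.

Because $\Omega$ is nonsingular, at most $q$ of the $d_i$ vanish. Thus $w$ has at most $q$ nonzero entries, and all the data lie on an admissible hyperplane. This contradicts $\nu^*<\infty$. Therefore $cI\preceq S\preceq CI$ and $c\le b\le C$ on $\mathcal K$.

### D.2 One iteration

*Steps 1–3.* Let $l_i^{\rm T}$ be row $i$ of $L$, and let $s_i$ be the gradient of $\ell$ in $(\mu_i,l_i)$. The quadratic $R_i=\langle(Y_i-\mu_i-l_i^{\rm T}Z)^2\rangle$ has Hessian $2S$. By the gradient identity, at the current point,

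$$
\nabla R_i=-2d_is_i,\qquad R_i=nd_i+2d_i^2\,\partial_{d_i}\ell .
$$

Steps 1 and 2 perform one sweep of block minimization of $R_i$, with $Z$ defined by the current $\lambda$. Since $cI\preceq S\preceq CI$, they reduce $R_i$ by an amount $\rho_i$ satisfying

$$
c\,d_i^2|s_i|^2\le\rho_i\le C\,d_i^2|s_i|^2 .
$$

Their gain is $\sum_i\rho_i/(2d_i)\ge c\sum_id_i|s_i|^2$. Step 3 gives $d_i^+=(R_i-\rho_i)/n$. With $r_i=d_i^+/d_i$,

$$
r_i-1=\frac{2d_i\,\partial_{d_i}\ell-\rho_i/d_i}{n}=O(d_i), \tag{12}
$$

and the gain of step 3 is $(n/2)\sum_i(r_i-1-\log r_i)$.

*Step 4.* Regard $\ell$ as a function of $(\mu,\Sigma,\alpha,\nu)$, where $\Sigma=\Omega-\alpha\alpha^{\rm T}=BB^{\rm T}+D$. Let $u$ and $G$ be its gradients in $\alpha$ and in the symmetric matrix $\Sigma$. Both are bounded on $\mathcal K$.

Since $\alpha=B\lambda$, the gradient in $\lambda$ at fixed $B$ is $e=B^{\rm T}u$. Thus $\lambda^+=\lambda+e/b$, with gain $|e|^2/(2b)$. As $B$ is bounded and $\lambda^{\rm T}e=\alpha^{\rm T}u$,

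$$
|\lambda^+|^2\le|\lambda|^2+C. \tag{13}
$$

*Step 5.* Up to a constant, this step maximizes over $x\in J$ the function

$$
Q_5(x)=g(x)-\kappa\,(a_x-a)-\tfrac12\langle1\rangle|\lambda^+|^2(a_x-a)^2,
$$

where $\kappa=\lambda^{+\rm T}\langle U-(V-a)\lambda^+\rangle$. The derivative in $U$ of the complete-data log density has conditional mean zero. This gives $\langle U-(V-a)\lambda\rangle=B^{\rm T}\partial_\mu\ell$. Consequently,

$$
\begin{aligned}
\kappa&=(\alpha+Be/b)^{\rm T}\partial_\mu\ell-\langle V-a\rangle\big(\alpha^{\rm T}u/b+|e|^2/b^2\big),\\
Q_5'(\nu)-\partial_\nu\ell&=a_\nu'\,(\alpha^{\rm T}\partial_\mu\ell-\kappa).
\end{aligned}\tag{14}
$$

In particular $\kappa$ is bounded, and so is $\chi=\max_{x\in J}(x-\nu)Q_5'(\nu)\ge0$. Also $|Q_5''|\le C(1+|\lambda|^2)$ on $J$. Moving a fraction $c\chi/(1+|\lambda|^2)$ of the way towards the $x$ that defines $\chi$ shows that the gain of step 5 is at least $c\chi^2/(1+|\lambda|^2)$.

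### D.3 A criterion for stationarity

Suppose a sequence of proper points of $\mathcal K$ converges to $\bar\theta$, and that the gains, the $s_i$ and $\chi$ all tend to zero. We show that $\bar\theta$ is stationary.

The first two conditions of (7) follow from $s_i\to0$. The vanishing gains give $r_i\to1$ and $\rho_i/d_i\to0$, so (12) gives the third. They also give $e\to0$.

Put $P=I_q-\delta\delta^{\rm T}$, so that $B=LP^{1/2}$ and $\Sigma=LPL^{\rm T}+D$. At $\bar\theta$,

$$
\partial_L\ell=2GLP+u\delta^{\rm T}=0,\qquad P^{1/2}L^{\rm T}u=0 .
$$

If $|\delta|<1$, the second equation gives $L^{\rm T}u=0$. If $|\delta|=1$, multiplying the first by $\delta$ gives $u=0$. In both cases $\alpha^{\rm T}u=0$. Hence

$$
P\,\partial_\delta\ell=PL^{\rm T}u-2PL^{\rm T}G\alpha=\delta\,u^{\rm T}\alpha=0,
$$

which is the fourth condition. Finally, (14) gives $\kappa\to0$ and $Q_5'(\nu)-\partial_\nu\ell\to0$. So $\chi\to0$ gives the last condition.

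### D.4 Proof of (b)

Take $\mathcal K$ to be the closure of the set of iterates. The gains tend to zero, so $r_i\to1$. By (12),

$$
1/d_i^+-1/d_i=(1-r_i)/(r_id_i)=O(1).
$$

Hence $d_i^{(k)}\ge c/k$ for $k\ge1$. By (13), $|\lambda^{(k)}|^2\le Ck$. Summability of the gains now gives

$$
\sum_k\frac1k\Big\{\sum_i|s_i^{(k)}|^2+(\chi^{(k)})^2\Big\}<\infty .
$$

So the expression in braces tends to zero along some convergent subsequence. Its limit $\bar\theta$ is stationary by D.3. Monotonicity and continuity give $\ell(\theta^{(k)})\uparrow\ell(\bar\theta)$.

### D.5 Proof of (a)

Let $\bar\theta$ be a proper accumulation point, and let $\mathcal K$ be a compact neighbourhood of it consisting of proper points. On $\mathcal K$, the $d_i$ are bounded below and $\lambda$ is bounded. So vanishing gains imply $s_i\to0$ and $\chi\to0$, and $\bar\theta$ is stationary by D.3.

At $\theta=\bar\theta$, steps 1–4 make no change and $\kappa=0$. We have $g''<0$, because the trigamma function at $x$ exceeds $1/x$. Stationarity therefore makes $\bar\nu$ the unique maximizer of $g$ on $J$. It is then also the unique maximizer of $Q_5$, and $Q_5''(\bar\nu)<0$. By continuity, $\theta^+\to\bar\theta$ as $\theta\to\bar\theta$, and $Q_5$ is uniformly strongly concave near $\bar\nu$.

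Use the coordinates $(\mu,B,D,\lambda,\nu)$. Let $\zeta(\theta)$ be the distance from $\nabla\ell(\theta)$ to the normal cone of the constraint $\nu\in J$. For $\theta$ near $\bar\theta$,

$$
\ell(\theta^+)-\ell(\theta)\ge c\,|\theta^+-\theta|^2,\qquad \zeta(\theta^+)\le C\,|\theta^+-\theta| . \tag{15}
$$

The first inequality follows from the gains in steps 1–4 and the strong concavity in step 5. For the second, each CM-step satisfies its first-order condition at a point within $|\theta^+-\theta|$ of $\theta^+$, and the gradient of $Q$ is locally Lipschitz in both arguments.

We finish with the standard Łojasiewicz argument (Absil et al., 2005; Attouch et al., 2013). A real analytic function $F$ satisfies $|F(x)-F(\bar x)|^\tau\le C|\nabla F(x)|$ near any $\bar x$, for some $\tau\in(0,1)$. Apply this to $\ell$, and also to $\ell$ with $\nu=\bar\nu$ fixed if $\bar\nu$ is an endpoint of $J$. We obtain $|\ell-\ell(\bar\theta)|^\tau\le C\zeta$ near $\bar\theta$.

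Put $\epsilon_k=\ell(\bar\theta)-\ell(\theta^{(k)})$, which decreases to zero, and $x_k=|\theta^{(k+1)}-\theta^{(k)}|$. If some $\epsilon_k=0$, then (15) shows that the sequence is eventually constant. Otherwise, while the iterates stay near $\bar\theta$,

$$
\epsilon_k^{1-\tau}-\epsilon_{k+1}^{1-\tau}\ge(1-\tau)\epsilon_k^{-\tau}(\epsilon_k-\epsilon_{k+1})\ge c\,x_k^2/x_{k-1}.
$$

Hence $2x_k\le x_{k-1}+C(\epsilon_k^{1-\tau}-\epsilon_{k+1}^{1-\tau})$. Sum this from an index $k_0$ for which $\theta^{(k_0-1)}$ is very close to $\bar\theta$. The subsequent path has length at most $x_{k_0-1}+C\epsilon_{k_0}^{1-\tau}$, which can be made arbitrarily small. So the path never leaves the neighbourhood, and it converges to $\bar\theta$. ∎

## Appendix E: Proof of Theorem 3

Choose $\epsilon_0>0$ with $(\nu_0+p)(1-2\epsilon_0)>p$. Since $f\le2t_p$, the projections of $Y$ on unit vectors have uniformly bounded densities. So, for some $\eta>0$, every slab of half-width $\eta$ has probability at most $\epsilon_0$.

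Slabs form a Vapnik–Chervonenkis class. Almost surely for all large $n$, every such slab therefore has empirical probability at most $2\epsilon_0$. Every proper flat lies in a hyperplane, so Lemma 2 applies with $c_k=1-2\epsilon_0$. Thus, for each $A$, a fixed compact set $\mathcal K_A$ eventually contains $\{\theta:\ell(\theta)\ge-An\}$.

(d) A half-$t$ point with finite $\ell$ has all the observations in a closed half-space whose boundary passes through $\xi$. But $\xi$ is bounded on $\mathcal K_A$, and the true density is positive everywhere. So every such $\xi$ is eventually interior to the convex hull of the data, which is a contradiction.

For a fixed proper starting value with finite df, $\ell(\theta^{(0)})/n$ has a finite limit by Proposition 1(b). By upper semicontinuity, every accumulation point has $\ell\ge\ell(\theta^{(0)})$. This gives the last assertion.

(a) On $\mathcal K_A$, $\log f$ is upper semicontinuous and bounded above. By Proposition 1, its expectation is finite at $\psi^\circ$ and strictly smaller at every other $\psi$. The covering argument of Wald (1949) now applies. For each neighbourhood $\mathcal N$ of $\psi^\circ$, it gives $\epsilon>0$ such that, almost surely for all large $n$,

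$$
\ell(\theta)\ge\ell(\theta^\circ)-\epsilon n\quad\Longrightarrow\quad\psi(\theta)\in\mathcal N. \tag{16}
$$

This proves consistency.

By Proposition 1(b), (c) and the uniform law of large numbers, the Hessian of $\ell$ in $\psi$ is eventually at most $-cnI$ on a fixed ball about $\psi^\circ$. The score at $\psi^\circ$ is $O_P(n^{1/2})$. So

$$
0\le\ell(\hat\theta)-\ell(\theta^\circ)\le O_P(n^{1/2})\,|\hat\psi-\psi^\circ|-\tfrac12cn\,|\hat\psi-\psi^\circ|^2,
$$

which gives the rate.

(b) By Appendix B, the differential of $\theta\mapsto\psi$ vanishes only on infinitesimal rotations. The triangular constraint excludes these. Thus $\vartheta\mapsto\psi$ is an immersion at $\vartheta^\circ$, and $\mathcal I$ is positive definite by Proposition 1(c).

As in (a), $\ell$ is eventually strictly concave in $\vartheta$ on a fixed closed ball $\mathcal B$ about $\vartheta^\circ$. We may take $\mathcal B$ to consist of proper points with df interior to $J$. By (R1) and compactness, if $\mathcal N$ is small enough, every $\theta$ with $\psi(\theta)\in\mathcal N$ has a rotation in the interior of $\mathcal B$.

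By (16), every ML estimate is therefore a rotation of the unique stationary point $\hat\vartheta$ in $\mathcal B$. Shrinking $\mathcal B$ shows that $\hat\vartheta\to\vartheta^\circ$. Taylor expansion of the score, with Proposition 1(b), gives both limits.

(c) Take $\epsilon$ from (16) for the neighbourhood used in (b). From the stated iteration onwards, all iterates are rotations of points of $\mathcal B$. Their accumulation points are thus proper. Since $\nu^*\to0$, Theorem 2(a) shows that the sequence converges to a stationary point. This point is a rotation of a point of $\mathcal B$, and hence of $\hat\vartheta$. ∎
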